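# The Spectrum of Sphalerons in the Dilatonic Gauge Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the static, spherically symmetric sphalerons of the electroweak theory coupled to a dilaton. Let $\beta=f_0^2/v^2$, where $f_0$ is the dilaton scale. We prove that no sphaleron exists for $\beta<1/18$, whatever the Higgs mass. For large $\beta$ and a nodeless Higgs profile, we prove that the largest number of nodes of the gauge field is $\frac{\sqrt3}{2\pi}\ln\beta+O(1)$. Every odd node number up to this value, apart from a bounded number at the top, is carried by at least two sphalerons. We also determine the depth of their dilaton clouds and bound their masses.

## 1. INTRODUCTION

Compactification of extra dimensions leaves a scalar field, the dilaton, which controls the gauge couplings. Its exchange is attractive, so it can change the classical solutions of a gauge theory much as gravity does.

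Without a Higgs field this effect is well understood. The Yang-Mills-dilaton equations have an infinite sequence of regular solutions, labelled by the number $n$ of nodes of the gauge field. They were found numerically in [2,3], and their existence was proved in [4,5]. Matched asymptotic expansions show that their parameters scale as $e^{\pm\pi n/\sqrt3}$ [5], as in the Einstein-Yang-Mills theory [6].

Karczewska and Manka [1] coupled the dilaton to the electroweak sphaleron [7] and reported numerical solutions with different dilaton clouds. The most complete picture is due to Kleihaus, Kunz and Myklevoll [8,9]. For $n=1,2,3$ they found numerically two branches, which merge at a maximal dilaton coupling that decreases with $n$. Gravitating sphalerons behave similarly [10], and dilatonic monopoles also have a maximal coupling [11]. To our knowledge, neither the existence of these sphalerons nor their disappearance has been proved, and the number of excitations surviving at a given coupling has not been determined.

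This paper addresses these three questions. We write $h$ and $s$ for the Higgs and dilaton profiles, $M$ for the mass, $M_0$ for the sphaleron mass without the dilaton, and $\varepsilon=M_H^2/2M_W^2$. We prove the following statements.

**(I)** For every $\varepsilon\ge0$ there is no sphaleron if $\beta<1/18$. For every $\beta$, each sphaleron obeys $|s(x)|\le 3M/(2\beta x)$.

For every $\varepsilon>0$ there are positive constants $\beta_0,c,C$ such that (II) and (III) hold for all $\beta\ge\beta_0$.

**(II)** For each odd $n\le\frac{\sqrt3}{2\pi}\ln\beta-C$ there are at least two sphalerons with $h>0$ and exactly $n$ nodes.

**(III)** Every sphaleron with $h>0$ satisfies
$$n\le\frac{\sqrt3}{2\pi}\ln\beta+C,\qquad \Big|s(0)+\frac{\pi n}{\sqrt3}\Big|\le C,\qquad \Big(1-\frac{C}{\sqrt\beta}\Big)M_0\le M\le C\sqrt\beta .$$
Moreover, $M\ge c\sqrt\beta$ if $n\ge C$.

## 2. THE DILATONIC GAUGE FIELD THEORY

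We use the model of [1,8,9], with vanishing weak mixing angle:
$$\mathcal L=-\tfrac14e^{2\xi/f_0}F^a_{\mu\nu}F^{a\mu\nu}+\tfrac12\partial_\mu\xi\,\partial^\mu\xi+(D_\mu H)^\dagger D^\mu H-\lambda e^{-2\xi/f_0}\big(H^\dagger H-\tfrac12v^2\big)^2. \tag{1}$$
Here $H$ is the Higgs doublet and $g$ is the $SU(2)$ coupling. Static solutions depend on two parameters,
$$\beta=f_0^2/v^2,\qquad \varepsilon=M_H^2/2M_W^2 . \tag{2}$$
We take the radial energy functional (4) below from [1]. The normalization of $\varepsilon$ plays no role, because all its values are covered. The coupling $\alpha$ of [8,9] equals $\beta^{-1/2}$.

A constant shift of $\xi$, combined with a rescaling of lengths, maps solutions to solutions. Masses always refer to the normalization $\xi(\infty)=0$.

## 3. THE DILATONIC SPHALERON

With $x=gvr$, the hedgehog ansatz is
$$H=\frac{v\,h(x)}{\sqrt2}\,i\sigma^an^a\binom01,\qquad W^a_i=-\epsilon_{aij}n^j\frac{1+w(x)}{gr},\qquad \xi=f_0s(x). \tag{3}$$
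The function $f$ of [1] is $w+2$. A prime denotes $d/dx$, and a dot denotes the derivative in the "time" $t=\ln x$. We put
$$R=xe^{-s},\qquad p=\dot s,\qquad u=1-w,\qquad q=\tfrac14R^2h^2,\qquad m=\varepsilon R^2(1-h^2).$$
In units of $4\pi v/g$ the mass is
$$M=\int_0^\infty\rho\,dx,\qquad \rho=\tfrac12\beta p^2+A+B+K+D+V, \tag{4}$$
$$A=\frac{\dot w^2}{R^2},\quad B=\frac{(1-w^2)^2}{2R^2},\quad K=\frac{\dot h^2}2,\quad D=\frac{u^2h^2}4,\quad V=\frac{\varepsilon R^2(1-h^2)^2}4 . \tag{5}$$
Together with $\dot R=(1-p)R$, the field equations form an autonomous system:
$$\ddot w+(2p-1)\dot w+w(1-w^2)+qu=0, \tag{6}$$
$$\ddot h+\dot h=(\tfrac12u^2-m)h, \tag{7}$$
$$\beta(\dot p+p)=2(A+B-V). \tag{8}$$
Equation (6) can also be written as
$$\frac d{dt}\big(e^{2s-t}\dot u\big)=e^{2s-t}(q+w+w^2)u. \tag{9}$$

A *sphaleron* is a solution of finite mass with $(w,h,s)\to(1,1,0)$ at infinity and with a regular origin,
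$$w=-1+bR^2+O(R^4),\qquad h=aR+O(R^3),\qquad p=O(R^2). \tag{10}$$
Its node number $n$ is the number of sign changes of $w$, and is odd. The maximum principle gives $|w|\le1$, and also $|h|\le1$ when $\varepsilon>0$.

*Energy identities.* Let $\Pi=A+K-B-D-V$ and $\theta=\beta p-\frac12\beta p^2-\Pi$. Equations (6)–(8) give
$$\dot\Pi=-2pA+2(1-p)(B-V)-2K, \tag{11}$$
$$\dot\theta=2A+2K-\beta p(1-p)=\rho-\theta . \tag{12}$$
Therefore
$$x\theta=\int_0^x\rho\,dx,\qquad \frac d{dt}\Big(\frac\theta\beta+\ln R\Big)=(1-p)^2+\frac{2(A+K)}\beta\ge0 . \tag{13}$$
The autonomous variables and the Higgs-free form of the last identity appear in Maison's work [5].

Let $E_s,E_F,E_H,E_V$ be the integrals over $x$ of $\frac12\beta p^2$, $A+B$, $K+D$ and $V$. The function $Q=\beta xp$ obeys $Q'=2(A+B-V)$ and $Q(0)=0$. Since $\liminf_{x\to\infty}x\rho=0$, (13) gives the known equality of mass and dilaton charge [3,8], $M=Q(\infty)=2E_F-2E_V$. Equivalently,
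$$M=2E_s+2E_H+4E_V . \tag{14}$$
Thus $-M/2\le-2E_V\le Q\le M+2E_V\le3M/2$, and
$$|p|\le\frac{3M}{2\beta x},\qquad |s|\le\frac{3M}{2\beta x}. \tag{15}$$

*Strong coupling.* The solution is analytic for $x>0$, so there is a last maximal interval $(X_-,X_0)$ on which $w<0$. Beyond it $e^{2s}w'$ is nonincreasing by (9). It cannot become negative, because $w$ is bounded. Let $X>X_0$ be the point where $w=\frac12$.

For $x\ge X$ the function $J=e^{2s}uw'$ satisfies
$$-J'=A+\frac{2w}{1+w}B+D\ \ge\ \frac{\dot w^2+\frac34u^2}{R^2}\ \ge\ \frac{\sqrt3\,J}{x}.$$
Hence $J(\infty)=0$, $J(X)\le M$ and $J\le M(X/x)^{\sqrt3}$. Since also $-J'\ge\frac23(A+B)$,
$$Q\ge M-3J\ge M\big[1-(X_1/x)^{\sqrt3}\big],\qquad X_1=3^{1/\sqrt3}X .$$
It follows that
$$2\beta E_s=\int_0^\infty\frac{Q^2}{x^2}\,dx\ge\frac{6}{7+3\sqrt3}\,\frac{M^2}{X_1}\ge\frac{M^2}{4X}.$$
Inserting this in (14) we get
$$M\ge\frac{M^2}{4\beta X}+2E_H,\qquad M\le4\beta X,\qquad \int_0^\infty p^2dx\le4X . \tag{16}$$

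Next we bound $E_H$ from below. Between two consecutive zeros with $w<0$, define $\varphi\in(0,\pi)$ by $\cot\varphi=\dot w/w$. This angle runs from $0$ to $\pi$, and (6) gives $\dot\varphi\le1+(2p-1)\sin\varphi\cos\varphi$. On such an interval, therefore,
$$\pi\le\int\big(1+|p-\tfrac12|\big)\,dt . \tag{17}$$
If $X_-\ge X/2$, then (16) and the Schwarz inequality bound the right side by $\frac32\ln2+2<\pi$. So $X_-<X/2$, and $u\ge\frac12$ on $[X/2,X]$.

Choose the point $x$ of $[X/2,X]$ at which $|h|$ is smallest. The Schwarz inequality gives $\int_x^\infty K\,dx\ge\frac12x(1-h(x))^2$, so
$$E_H\ge X\Big[\frac{(1-h(x))^2}4+\frac{h(x)^2}{32}\Big]\ge\frac X{36}.$$
Now (16) yields $M\ge M^2/(4\beta X)+X/18\ge M/\sqrt{18\beta}$. Hence $\beta\ge1/18$, which together with (15) proves (I).

*Two local estimates.* From now on $\varepsilon>0$ is fixed and $\beta$ is large. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\varepsilon$. The sign $\asymp$ denotes equality up to a factor between $c$ and $C$.

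Suppose that $0<h\le1$, $|w|\le1$, $|p|\le6e^2$ and (7) hold on $[t-2,t+1]$. Then
$$R^2(1-h^2)\le C\quad\text{on }[t-1,t]. \tag{18}$$
To see this, take a ball in $\mathbb R^3$ of radius $x_1/2$, centred at distance $x_1$ from the origin, with $\ln x_1\in[t-1,t]$. Let $\psi\le1$ be its first Dirichlet eigenfunction, equal to 1 at the centre. At the minimum of $h/\psi$ we have $\Delta h\ge-4\pi^2h/x_1^2$. There (7) gives $\varepsilon e^{-2s}(1-h^2)\le(4\pi^2+8)/x_1^2$. The value of $h$ at that point does not exceed its value at the centre, and $s$ varies by $O(1)$ on the ball. This proves (18).

Suppose in addition that (6) holds up to $t$, that $\dot u(t)\le0$, and that $R(t)$ exceeds a large constant. By (18), $q+w+w^2\ge R^2/8$ on $[t-1,t]$. Integrating (9) backwards and using $u\le2$, we obtain
$$u(t-1)\ge c\,\big(R^2u+|\dot u|\big)(t),\qquad\text{and so}\qquad u(t)<\tfrac12 . \tag{19}$$

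For a sphaleron with $h>0$, (15) and (16) give $|p|\le6X/x$. Thus (18) gives $V\le C$ for $x\ge X$, and (19) forces $R(X)\le C$. Since $\theta(X)\le4\beta$, (13) gives $R\le C$ for $x\le X$. Hence **$V\le C$ everywhere on such a sphaleron.**

## 4. THE DILATON CLOUD

*The shooting problem.* Put $\delta=\beta^{-1/2}$, and normalize $s(0)=0$ for the moment. For $b\ge0$ and $a>0$, the usual contraction argument at a regular singular point (cf. [6]) gives a unique local solution (10), continuous in $(b,a)$. We follow it while $0<h<1$, with two modifications:

- In (8), $V$ is replaced by $\min(V,1/\delta)$.
- When $|w|$ reaches 1, $w$ is *stopped*, that is, held constant afterwards. For $b=0$ this means $w\equiv-1$.

We call the result an *orbit*. By the end of Section 3, every sphaleron with $h>0$ is an orbit.

The values $w=\pm1$ and $h=0,1$ can only be reached transversally. Indeed, $u$ and $h$ solve linear homogeneous equations, while $1+w$ and $1-h$ are positive supersolutions of such equations, to which Hopf's lemma applies. Orbits therefore depend continuously on $(b,a)$. This includes $b=0$: the $x^4$ coefficient of $w$ is $-a^2/20+O(b)$, so the stopping point tends to the origin as $b\to0$.

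*General bounds.* Let $\bar R(t)$ be the maximum of $R$ up to time $t$. On every orbit
$$p\ge-2\delta,\qquad|\dot w|\le7(1+\bar R),\qquad pR\le10\delta(1+\bar R). \tag{20}$$
The first bound follows from the cutoff in (8). For the second, fix $L=1+\bar R(t)$. At earlier times with $|\dot w|\ge L$, (6) gives $d|\dot w|/dt\le(2+L)|\dot w|$. On an interval of such times $w$ varies by at most 2, so $|\dot w|\le3L+4$. The third bound follows from
$$R\,\frac{d}{dt}(pR)\le100\,\delta^2(1+\bar R)^2-(pR)^2 .$$

An orbit *escapes* if $R$ reaches $100\delta$. Let $\tau$ be the first such time. By (20), $R$ increases afterwards, and
$$|p|\le10\delta(1+1/R)\le\tfrac18\qquad(t\ge\tau). \tag{21}$$
An escaping orbit with $0<h<1$ for all $t$ will be called *complete*.

**A complete orbit that is never stopped is a sphaleron.** By (18), $V\le C/(1+R^2)$, so the cutoff is inactive. For $R\ge C$ we must have $\dot u<0$, since otherwise (9) makes $u$ unbounded. By (19), $u<\frac12$ there, and $u,\dot u$ decay faster than any power of $R$. Equation (8) then gives $p=O(e^{-t})$, so $s$ has a limit, which we shift to zero. Finally $1-h=O(R^{-2})$ and $\ddot h$ is bounded, so $\dot h^2=O(R^{-2})$ and the mass is finite.

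The function $\gamma=\dot h/h$ starts from 1 and obeys
$$\dot\gamma=\tfrac12u^2-m-\gamma-\gamma^2 . \tag{22}$$
Hence $\gamma\le1$ and $h\le ae^t$. While $\varepsilon\bar R^2\le\frac14$, (22) also gives $\gamma\ge-2\varepsilon\bar R^2$. In particular, $h$ can return to zero only on an escaping orbit. In the same range $2\gamma\ge\gamma+\gamma^2-3\varepsilon\bar R^2$. Integrating (22) and using $h(t_2)<1$, we find
$$h(t_1)^2\le\exp\Big[2-\int_{t_1}^{t_2}\big(\tfrac12u^2-4\varepsilon\bar R^2\big)dt\Big],\qquad t_1<t_2 . \tag{23}$$

In the rest of this section the orbit escapes. For $t\le\tau$ the cutoff is inactive, and stopping $w$ makes $\theta$ jump upwards. Thus $x\theta\ge\int_0^x\rho\,dx$, and $\theta/\beta+\ln R$ is still nondecreasing.

At $\tau$ we have $\theta\le2\beta$. The same holds at a local minimum of $R$, because there $p=1$ and the right derivative of $p$ is nonpositive, so $2B\le\beta+2V$. Monotonicity and $\theta\ge0$ now give
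$$R\ge e^{-2}\bar R\quad\text{for all }t,\qquad \theta/\beta\le2+\ln(100\delta/R)\quad\text{for }t\le\tau . \tag{24}$$

*The core.* Put $\eta=1+w$, $U=\eta/R^2$ and $Y=\dot\eta/R^2$. Until $w$ is stopped,
$$\dot U=Y-2(1-p)U,\qquad \dot Y=(1-\eta)(2-\eta)U-Y-\tfrac14uh^2 . \tag{25}$$
Let $\Lambda=1+b/\beta$, and consider the initial range $\bar R\le\kappa\delta/\Lambda$, where $\kappa$ is a small constant.

As long as $|U|+|Y|\le4\beta\Lambda$, (8) gives $\eta+|p|\le C\beta\Lambda^2R^2$. Hence $\int(\eta+|p|)\,dt\le C\kappa^2$, and $\int h^2dt\le C$ by (23). The constant-coefficient part of (25) has eigenvalues $0$ and $-3$, with null vector $(1,2)$. Gronwall's inequality, applied to (25) and (22), gives
$$(U,Y)=(b,2b)+O(1+\kappa^2b),\qquad R\asymp e^t,\qquad h\asymp aR . \tag{26}$$
This improves the assumed bound, so (26) holds in the whole range. Stopping can occur here only if $b=O(1)$, and then (26) remains true.

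We claim that $\Lambda$ is bounded. If it is large, $I=R^2UY$ is at least $\kappa^2\beta/4$ at the end of the range. While $\eta\le\frac12$, (25) gives
$$\sqrt3\,I-\tfrac14\le\dot I+I\le A+B .$$
Thus $I\le\theta$, and $\dot I\ge I/2$ from that point on.

Follow the orbit for a further time $\frac14\ln\Lambda$. During this time $c\delta/\Lambda\le R\le\delta/\sqrt\Lambda$, so $\theta\le C\beta\ln\Lambda$ by (24). Then $d\eta^2/dt=2R^2I\le C\Lambda^{-1}\ln\Lambda$, and $\eta$ stays below $\frac12$. At the end, $\kappa^2\Lambda^{1/8}\le C\ln\Lambda$. Hence $\Lambda\le\Lambda_0$ for a constant $\Lambda_0$.

Let $\tau_0$ be the first time at which $R=\kappa\delta/\Lambda_0$. We have shown that $w\le-\frac12$ up to $\tau_0$, and that
$$b\le C\beta,\qquad a\le C/\delta,\qquad \tau_0=\ln\delta+O(1),\qquad h(\tau_0)\asymp a\delta . \tag{27}$$

*The middle layer.* Put $T=\tau-\tau_0$. On $[\tau_0,\tau]$, (20) and (24) give $z:=\delta^2/R^2\asymp1$ and $|p|\le C$. By (13) and (24),
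$$\int_{\tau_0}^\tau\big[(1-p)^2+\dot w^2\big]dt\le C, \tag{28}$$
however large $T$ is. Equation (8) reads
$$\dot p+p=z\big[2\dot w^2+(1-w^2)^2\big]-\frac{\varepsilon\delta^4}{2z}(1-h^2)^2 . \tag{29}$$

Take a unit interval that contributes $\sigma^2$ to (28), with $\sigma$ small. On it $w$ varies by at most $\sigma$. Averaging (29) against a fixed smooth bump function gives $1-w^2\ge c$, so $w$ has not been stopped. Averaging (6) then gives $\sup|w|\le C(\sigma+\sup q)$. The last bound is trivial when $\sigma$ is not small.

Only boundedly many disjoint unit intervals fail to have small $\sigma$. So **$w$ cannot be stopped before $\tau-C$ unless $T\le C$**, and $u\ge\frac12$ outside a set of bounded measure. We apply (23) and then sum the bounds on $w^2$ over unit intervals. This gives
$$h^2\le Ce^{-c(\tau-t)}\ \text{ on }[\tau_0,\tau],\qquad \int_{\tau_0}^\tau w^2dt\le C . \tag{30}$$

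Let $z_*$ be the positive root of $z-1-\varepsilon\delta^4/2z$, and put $y=\ln(z/z_*)$. Then $\dot y=2(p-1)$, and (29) becomes
$$\ddot y+\dot y=k(t)\,y+O(\dot w^2+w^2+h^2),\qquad k\asymp1 .$$
The remainder has bounded integral, and $y,\dot y$ are bounded. Multiplying by smooth increasing approximations of $\operatorname{sign}y$ and integrating gives $\int|y|\,dt\le C$. Viewing the same equation as a linear equation for $\dot y$ then gives $\int|\dot y|\,dt\le C$.

Let $\chi=1$ for $t<\tau$ and $\chi=0$ afterwards. Together with (21), we have obtained
$$\int_{t\ge\tau_0,\ R\le1}|p-\chi|\,dt\le C . \tag{31}$$

*The oscillations.* Define
$$\omega=\frac{\sqrt3}2,\qquad \zeta=\dot w+(\chi-\tfrac12+i\omega)w,\qquad \Phi=e^{(|t-\tau|-T)/2},\qquad \ell=100\,\delta e^T .$$
Then $|\zeta|^2\asymp w^2+\dot w^2$. For $t\ge\tau$ and $R\le1$, (31) gives $R\asymp\delta e^{t-\tau}$, so $\Phi^2\asymp R/\ell$.

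Consider $t\ge\tau_0$ with $R\le\min(\ell,1)$, before $w$ is stopped. By (6), the function $Z=\zeta e^{-i\omega t}/\Phi$ satisfies
$$|\dot Z|\le C\big(|p-\chi|+w^2\big)|Z|+\frac{2q}\Phi,\qquad |Z(\tau_0)|\asymp1,\qquad \int_{\tau_0}^t\frac q\Phi\,dt\le\frac{CR^2}{\Phi}.$$
At $\tau$, the modulus of $Z$ changes by a bounded factor and its argument by less than $\pi$. As long as $\int w^2dt$ is bounded, Gronwall's inequality gives
$$|\zeta|\le C(\Phi+R^2). \tag{32}$$
This proviso holds up to $\tau$ by (30). Afterwards (32) gives $\int_\tau^tw^2dt\le C(\Phi+R^2)^2$. By continuity, this integral stays below 1 until $\Phi+R^2$ reaches a small constant. The rest of the range has bounded duration. So (32) holds throughout.

Suppose also that $t\ge\tau$ and $R^3\ell\le c$, with $c$ small. Then $\int q/\Phi$ is small, so $|Z|\asymp1$ and $\arg Z$ has bounded variation on $[\tau_0,t]$. All zeros of $w$ are then simple, and at each of them $\zeta$ crosses the real axis counterclockwise. The number of zeros up to $t$ is therefore
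$$\frac\omega\pi(t-\tau_0)+O(1)=\frac\omega\pi\Big(2T+\ln\frac R\ell\Big)+O(1). \tag{33}$$

*The outer layer.* The Higgs term in (6) can create pairs of zeros of $w$. This cannot happen in the pure Yang-Mills-dilaton theory, and it has to be controlled. We show that there are constants $\ell_1<R_0$ such that every complete orbit with $\ell\le\ell_1$ has three properties:

- **(a)** The zeros of $w$ with $R\le R_0$ are simple, and only $O(1)$ of them have $R\ge\ell$.
- **(b)** After a double zero, $w$ never becomes positive.
- **(c)** If $w$ crosses zero upwards at $R=R_0$, it increases until it is stopped at 1.

First we check that $\gamma\ge-\frac58$ for $t\ge\tau$. For $R\le\sqrt\delta$ we know that $\gamma\ge-2\varepsilon\delta$, and beyond this radius $p=O(\sqrt\delta)$. Let $\gamma(t)<0$ there. Since $h\to1$, there is a first later time $t+d$ with $\gamma=0$, and (22) gives $m(t+d)\le2$.

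If $d\le0.27$, the bound $\dot\gamma\le\frac94$ gives $\gamma(t)\ge-0.61$. If $d>0.27$, we use that $m$ grows at least as fast as $R^2$ while $\gamma<0$, and that $\dot\gamma\ge-m$ while $-1\le\gamma\le0$. Integrating from the last earlier time with $\gamma=0$ or $R=\sqrt\delta$ gives $\gamma(t)\ge-e^{-0.54}-o(1)>-\frac58$ for large $\beta$.

Consequently $\dot q=2(1-p+\gamma)q\ge q/2$. Put
$$G=\tfrac12\dot w^2+\tfrac12q(4-u^2)\ge0,\qquad \mathcal H=G-\tfrac14(1-w^2)^2 .$$
From $\tau$ until $w$ is stopped,
$$\dot{\mathcal H}=(1-2p)\dot w^2+\tfrac12\dot q\,(4-u^2)\ \ge\ \tfrac12(\dot w^2+G)\ \ge\ |\dot w|\sqrt G . \tag{34}$$

If $w$ is stopped before $R=\ell$, all its zeros are simple and there is nothing to prove. Otherwise $|\zeta|\asymp1$ at $R=\ell$. From then on $\mathcal H\ge-\frac14+c_1$, where $c_1>0$ does not depend on $\ell_1$. At a zero of $w$,
$$\mathcal H=\tfrac12\dot w^2+\tfrac32q-\tfrac14 . \tag{35}$$
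Fix $R_0\le1/100$ with $R_0^2\le c_1$. Each zero with $\ell\le R\le R_0$ then has $\dot w^2\ge c_1$. Since $\ddot w$ is bounded, each such zero raises $\mathcal H$ by a definite amount. As $\mathcal H\le C$ for $R\le1$, (a) follows.

Now choose $\ell_1$ small, and consider a zero with $R\ge R_0$. The range $\ell\le R\le\sqrt{\ell_1}$ lasts a long time, while $\int\dot w^2dt\le C$ on it by (34). So it contains a unit interval on which $\dot w$ is uniformly small. By averaging (6), $w(1-w^2)$ is small there too. Thus $\mathcal H$ is close to $0$ or to $-\frac14$, and the latter is excluded. Hence $\mathcal H\ge-10^{-3}$ for $R\ge\sqrt{\ell_1}$.

There are two cases between $R=\sqrt{\ell_1}$ and the zero. If $|w|\le\frac12$ throughout, then $\dot{\mathcal H}\ge G/2\ge1/16$ for a long time. Otherwise $w$ passes from $\pm\frac12$ to $0$, and by (34) $\mathcal H$ gains at least
$$\int_0^{1/2}\big[\tfrac12(1-w^2)-0.032\big]dw>0.21 .$$
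In both cases $\mathcal H\ge\frac15$ at the zero.

At a double zero, (35) now gives $q\ge\frac3{10}$. Since $q$ increases, $q+w+w^2>0$ afterwards, and $w$ decreases by (9). This is (b).

In the situation of (c), $R<1/10$ for the next two units of time. There $\frac12\dot w^2\ge\frac15-2q>\frac18$, so $w$ reaches 1. This is (c).

## 5. THE SPHALERON SPECTRUM

*A connected family of complete orbits.* We use a two-parameter shooting argument of the kind introduced by McLeod and Serrin [12]. Let $\mathcal O$ be the set of $(b,a)$ for which $h$ returns to zero. It is open by transversality. Its orbits escape, so it is bounded by (27). It contains $(0,a)$ for small $a$: there $-2\delta\le p\le0$ and $h\le ae^t$, so a positive $h$ would contradict (18).

Every boundary point of $\mathcal O$ with $a>0$ gives a complete orbit. On this orbit $h$ reaches neither 0 nor 1, because both events are open conditions. The bound $R\ge e^{-2}\bar R$ passes to the limit and, with (20), excludes a singularity at finite $t$. By (27) and (30), $\tau$ is bounded on the nearby orbits of $\mathcal O$, so the limit orbit escapes.

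Take a rectangle $[0,b_1]\times[a_0,a_1]$ with $a_0$ small, whose upper and right sides avoid $\overline{\mathcal O}$. The boundary of $\mathcal O$ separates $(0,a_0)$ from the opposite corner. We use the Phragmén-Brouwer property [13]: if a closed subset of a rectangle separates two points, so does one of its components. This gives a compact connected set of complete orbits joining the side $b=0$ to the side $a=a_0$.

The quantity $\ell$ is continuous on this set. At $b=0$ the function $w$ is stopped from the start, so $T\le C$ and $\ell\le C\delta<\ell_1$. On any complete orbit, (18) and (21) give $h\ge\frac12$ by the time $\tau+C\ln(1/\delta)$. Since $h\le ae^t$, we have $\ell>\ell_1$ on the side $a=a_0$ if $a_0$ is small enough. The set therefore contains a compact connected subset $\Gamma$ on which $\ell\le\ell_1$, joining an orbit $P_0$ with $b=0$ to an orbit $P_1$ with $\ell=\ell_1$.

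On $P_1$ we have $T=\frac12\ln\beta+O(1)$. Its gauge field is not stopped before $\tau-C$, and (32) keeps $|w|<1$ from then until $R=c\ell_1$. By (33), $P_1$ has at least $\frac\omega\pi\ln\beta-C$ zeros before $R=R_0$.

*Two sphalerons for each node number.* Fix an odd $n$ smaller than this number. Let $\mathcal S\subset\Gamma$ consist of the orbits that are stopped at $w=1$ after exactly $n$ zeros. By (b) these zeros are simple, so $\mathcal S$ is open in $\Gamma$. It contains neither $P_0$ nor $P_1$.

Every boundary point of $\mathcal S$ in $\Gamma$ is a sphaleron with exactly $n$ nodes. Indeed, on an orbit of $\mathcal S$, (9) shows that $w$ increases after its last zero. By (19), it then passes $\frac12$ at a radius $R\le C$. A limit of such orbits thus has $w=\frac12$ at a finite time and $w\ge\frac12$ afterwards. Its earlier zeros are simple by (b), so there are exactly $n$ of them. It is never stopped, since otherwise it would belong to $\mathcal S$. By Section 4, it is a sphaleron.

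To find two such points, let $\Gamma_<$ consist of the orbits whose $n$-th zero has $R<R_0$. Let $\Gamma_>$ consist of those with fewer than $n$ zeros in $R\le R_0$. These sets are disjoint, and they are open by (a). By (c), all remaining orbits of $\Gamma$ lie in $\mathcal S$.

It follows that $\Gamma_<\setminus\mathcal S$ and $\Gamma_>\setminus\mathcal S$ are closed. They contain $P_1$ and $P_0$, respectively. Since $\Gamma$ is connected, neither of them is open, so each contains a boundary point of $\mathcal S$. One of the resulting sphalerons has its last node at $R<R_0$, and the other at $R>R_0$. This proves (II).

*The end of the spectrum.* Consider now any sphaleron with $h>0$. We show that $\ell\le C$.

Assume $\ell\ge1$. By (32), $u\ge\frac12$ from $\tau$ until $R$ reaches a small constant. By (23), $h^2\le CR^{c}$ in this range. Hence $\int_{R\ge r}V\,dt\ge c_2>0$ for every sufficiently small fixed $r$, with $c_2$ independent of $r$. Also $\int_{R\ge r}A\,dt\le C(r)$, by (20) and the monotonicity of $w$ for $R\ge C$.

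Put $W=(w^2-\frac12w^4)/R^2\ge0$ and
$$\tilde\Pi=\Pi+\frac1{2R^2}=A+K+W-D-V .$$
By (11), for $t\ge\tau$,
$$\frac{d\tilde\Pi}{dt}=-2pA-2(1-p)(W+V)-2K\le4\delta A-V .$$
Moreover $\tilde\Pi\to0$ along a sequence $t\to\infty$. We integrate from $R=r$, and estimate $\tilde\Pi$ there by (32) and $|\gamma|\le1$:
$$c_2-C(r)\,\delta\ \le\ \tilde\Pi\big|_{R=r}\ \le\ C\Big(\frac1{r\ell}+r^2+r^{c}\Big).$$
Choosing first $r$ small and then $\beta$ large gives $\ell\le C$. Equivalently,
$$T\le\tfrac12\ln\beta+C . \tag{36}$$

We can now count the nodes. If $\ell\le\ell_1$, we apply (33) at $R=\ell$, and then (a) up to $R_0$. If $\ell>\ell_1$, we apply (33) at a small fixed radius. In both cases the remaining zeros lie in a range $c\le R\le C$ of bounded duration, and (17) bounds their number. Thus
$$n=\frac{\sqrt3}{\pi}\,T+O(1). \tag{37}$$
Equations (8) and (18) give $\int_{R\ge1}|p|\,dt\le C$. With (26) and (31), this yields
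$$s(\infty)-s(0)=T+O(1). \tag{38}$$
Equations (36)–(38) prove the first two statements of (III).

*The masses.* We return to $s(\infty)=0$, so that $x\asymp R$ for $t\ge\tau$. By (20), (21) and the monotonicity of $w$ at large $R$,
$$M=Q(\infty)\le Q\big|_{R=1}+2\int_{R\ge1}(A+B)\,dx\le C\sqrt\beta .$$

If $T$ exceeds a large constant, (28) provides a unit interval, at bounded distance from $\tau$, on which $\int p^2dt\ge\frac12$. There $x\asymp\delta$, so $M\ge E_s\ge c\sqrt\beta$. By (37), this applies whenever $n\ge C$.

Finally, $M_0$ is the infimum of (4) over $w,h$ with $s\equiv0$ and the same boundary values. Suppose $M\le M_0$. By the previous paragraph $T\le C$, so $x\asymp\delta$ at $\tau_0$. Then (15) gives $|s|\le C\delta$ outside the core.

In the core, (26) and $\int A\,dx\le M_0$ give $b^2\le C\delta^{-3}$. Equation (8) gives $|p|\le C\delta^2(1+b)^2R^2$ there, so $s$ varies by at most $C\delta$. Hence $|s|\le C\delta$ everywhere, and (4) gives $M\ge e^{-C\delta}M_0$. This completes the proof of (III).

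## 6. CONCLUSIONS

The Higgs field cuts the infinite Yang-Mills-dilaton sequence down to a tower of height $\frac{\sqrt3}{\pi}\ln(f_0/v)+O(1)$. The oscillations of the gauge field are damped in the deep part of the dilaton cloud and grow again outside it. They recover their full amplitude at the radius $\ell\asymp\beta^{-1/2}e^{\pi n/\sqrt3}$, and this radius cannot greatly exceed the range of the $W$ boson.

In terms of the coupling $\alpha=v/f_0$, two sphalerons with a large odd number $n$ of nodes exist for all $\alpha\le c\,e^{-\pi n/\sqrt3}$. None with $h>0$ exists for $Ce^{-\pi n/\sqrt3}\le\alpha\le\beta_0^{-1/2}$. This extends the pairs found numerically in [8,9] to every odd $n$, and it fixes the rate at which their range of existence shrinks. Each additional node deepens the cloud by $\pi/\sqrt3$ on average.

The bounds also bear on the light configuration reported in [1], of mass 7.917 TeV at $f_0=10^7$ GeV. For these values $M\approx1.7$ and $\beta\approx1.65\times10^9$, so (15) gives $|s|<2\times10^{-9}/x$. The reported cloud has $s\approx-0.35$ out to $x\sim10^3$, and therefore cannot belong to a solution of that mass. More generally, by (III), a weakly coupled dilaton can lower the mass of a sphaleron with $h>0$ by at most a fraction $O(v/f_0)$.

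All these results concern the classical equations within the ansatz (3). The number $1/18$ is not claimed to be optimal, and the constants $\beta_0,c,C$ have not been evaluated. Three questions remain open: the spectrum for $1/18\le\beta<\beta_0$, the existence of solutions whose Higgs profile changes sign, and whether each allowed $n$ carries exactly two sphalerons.

## REFERENCES

[1] D. Karczewska and R. Manka, Phys. Scripta 63 (2001) 87, hep-ph/0011113.

[2] G. Lavrelashvili and D. Maison, Phys. Lett. B 295 (1992) 67.

[3] P. Bizoń, Phys. Rev. D 47 (1993) 1656, hep-th/9209106.

[4] S. P. Hastings, J. B. McLeod and W. C. Troy, Proc. R. Soc. Lond. A 449 (1995) 479.

[5] D. Maison, Commun. Math. Phys. 258 (2005) 657, gr-qc/0405052.

[6] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. 163 (1994) 141.

[7] F. R. Klinkhamer and N. S. Manton, Phys. Rev. D 30 (1984) 2212.

[8] B. Kleihaus, J. Kunz and K. Myklevoll, Phys. Lett. B 605 (2005) 151, hep-th/0410238.

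[9] B. Kleihaus, J. Kunz and K. Myklevoll, *Excited platonic sphalerons in the presence of a dilaton field*, hep-th/0509106.

[10] B. R. Greene, S. D. Mathur and C. M. O'Neill, Phys. Rev. D 47 (1993) 2242.

[11] P. Forgács and J. Gyürüsi, Phys. Lett. B 366 (1996) 205.

[12] J. B. McLeod and J. Serrin, Arch. Rational Mech. Anal. 31 (1968) 288.

[13] K. Kuratowski, *Topology*, Vol. II, Academic Press, New York, 1968.
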